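\documentclass{amsart}

\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]

\numberwithin{equation}{section}

\begin{document}

\title[An elementary proof of the Ismail--Miller conjecture]{An elementary proof of the Ismail--Miller conjecture on modified Bessel functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A conjecture of Ismail and Miller from 1982 asserts that a certain quotient of four modified Bessel functions of the first kind is the Laplace transform of an infinitely divisible law. Baricz and Prabhu recently settled it by showing that
\[Q_\nu(t)=\sum_{n\geq1}j_{\nu,n}^2e^{-tj_{\nu,n}^2},\qquad t>0,\]
decreases with the order $\nu\geq0$, where the $j_{\nu,n}$ are the positive zeros of the Bessel function $J_\nu$. We give a short proof of their theorem by elementary calculus. We subtract the Riccati equations of two orders, read off the signs of all derivatives of the difference by induction, and use the limit $(1+u/N)^N\to e^u$. The proof needs no derivative with respect to the order, no integral representation, and neither Bernstein's theorem nor the uniqueness of the Laplace transform.
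\end{abstract}

\maketitle

\section{\bf The conjecture and its form in terms of Bessel zeros}

We write $I_\nu$ for the modified Bessel function of the first kind, and we fix $\nu>\mu\geq0$ and $b>a>0$. Ismail and Miller \cite[p. 234]{IM} conjectured that
\[G(x;\mu,\nu)=\left(\frac ba\right)^{\mu-\nu}\frac{I_\mu(a\sqrt{x})I_\nu(b\sqrt{x})}{I_\mu(b\sqrt{x})I_\nu(a\sqrt{x})}\]
is the Laplace transform of an infinitely divisible law on $[0,\infty)$. They proved the corresponding statement for the modified Bessel function of the second kind. Baricz, Prabhu, Singh and Vijesh \cite{BPSV} obtained infinite divisibility for some products of $G$ with a further factor, and the conjecture itself was proved by Baricz and Prabhu \cite{BP}.

Let $\lambda_n(\nu)=j_{\nu,n}^2$, where $j_{\nu,n}$ is the $n$th positive zero of $J_\nu$, and put
\[Q_\nu(t)=\sum_{n\geq1}\lambda_n(\nu)e^{-t\lambda_n(\nu)},\qquad t>0.\]
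Starting from a reformulation given in \cite[Section 4]{IM}, Baricz and Prabhu showed that the conjecture is equivalent to the monotonicity of $Q_\nu(t)$ in $\nu$. Their proof of this monotonicity, the only earlier one known to us, has three stages. First, Watson's formula for $\partial j_{\nu,n}/\partial\nu$ and McMahon's expansion give uniform bounds, which allow differentiation of several series in $\nu$. Next, the order derivative of $zI_\nu'(z)/I_\nu(z)$ is written as an integral of infinite products, and so is completely monotonic in $z^2$. Finally, Bernstein's theorem and the uniqueness of the Laplace transform identify $-2\partial_\nu\sum_n e^{-t\lambda_n(\nu)}$ with the tail of a probability measure. The order zero is reached by a separate limit.

We keep two ideas from \cite{BP}: the use of a Riccati equation, and the aim of proving complete monotonicity for the change of $zI_\nu'(z)/I_\nu(z)$ with the order. Comparing two fixed orders removes the first stage. An induction replaces the second, and an elementary limit replaces the third. The order zero needs no special treatment, and no result of \cite{BP} is used. Here are the statements to be proved.

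\begin{theorem}[Baricz and Prabhu]\label{thm}
If $\nu>\mu\geq0$ and $t>0$, then $Q_\mu(t)\geq Q_\nu(t)$. That is, $Q_\nu(t)$ is a decreasing function of $\nu\in[0,\infty)$.
\end{theorem}

\begin{corollary}[the Ismail--Miller conjecture]\label{cor}
Whenever $\nu>\mu\geq0$ and $b>a>0$, some infinitely divisible law on $[0,\infty)$ has the Laplace transform $G(\,\cdot\,;\mu,\nu)$.
\end{corollary}

\section{\bf Proof of the main theorem}

We need two classical facts, the differential equation \cite[eq. 10.25.1]{nist} and the product formula \cite[\S15.41]{Watson}:
\[z\left(zI_\nu'(z)\right)'=(z^2+\nu^2)I_\nu(z),\qquad
I_\nu(z)=\frac{(z/2)^\nu}{\Gamma(\nu+1)}\prod_{n\geq1}\left(1+\frac{z^2}{\lambda_n(\nu)}\right),\]
where $\sum_{n}1/\lambda_n(\nu)<\infty$. Logarithmic differentiation of the product gives
\[w_\nu(x):=\frac{\sqrt{x}\,I_\nu'(\sqrt{x})}{I_\nu(\sqrt{x})}=\nu+\sum_{n\geq1}\frac{2x}{x+\lambda_n(\nu)}.\]
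The series converges locally uniformly in the complex plane away from the points $-\lambda_n(\nu)$. Thus $w_\nu$ is analytic near $[0,\infty)$, $w_\nu(0)=\nu$, and termwise differentiation yields
\begin{equation}\label{eq:signs}
(-1)^{m-1}w_\nu^{(m)}(x)=2\,m!\sum_{n\geq1}\frac{\lambda_n(\nu)}{(x+\lambda_n(\nu))^{m+1}}>0,\qquad m\geq1,\ x\geq0.
\end{equation}
Since $z\,{\rm d}/{\rm d}z=2x\,{\rm d}/{\rm d}x$ for $x=z^2$, the differential equation becomes the Riccati equation
\begin{equation}\label{eq:riccati}
2xw_\nu'(x)+w_\nu^2(x)=x+\nu^2,\qquad x\geq0.
\end{equation}

\begin{lemma}\label{lem}
Let $\nu>\mu\geq0$ and $D=w_\nu-w_\mu$. Then $D_m:=(-1)^mD^{(m)}$ is positive on $[0,\infty)$ for every integer $m\geq0$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{lem}]
Put $S=w_\nu+w_\mu$. Then $S(0)=\mu+\nu>0$, and by \eqref{eq:signs} the functions $S_k:=(-1)^{k-1}S^{(k)}$, $k\geq1$, are positive on $[0,\infty)$. Subtracting the equations \eqref{eq:riccati} for the two orders gives
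\begin{equation}\label{eq:linear}
2xD'+SD=\nu^2-\mu^2.
\end{equation}
For $m\geq1$ we differentiate this $m$ times by Leibniz's rule and multiply by $(-1)^m$:
\begin{equation}\label{eq:leibniz}
2xD_m'+(2m+S)D_m=\sum_{k=1}^m\binom mk S_kD_{m-k}.
\end{equation}
Now let $m\geq0$, and assume that $D_j$ is positive on $[0,\infty)$ for all $0\leq j<m$. By \eqref{eq:linear} if $m=0$, and by \eqref{eq:leibniz} if $m\geq1$,
\[2xD_m'(x)+(2m+S(x))D_m(x)>0,\qquad x\geq0.\]
At $x=0$ this says that $D_m(0)>0$. If $D_m$ had a first zero $x_0>0$, then $D_m'(x_0)\leq0$, while the same inequality at $x_0$ says that $D_m'(x_0)>0$. Hence $D_m$ is positive on $[0,\infty)$, which completes the induction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm}]
Let $N\geq2$ be an integer. By \eqref{eq:signs}, the inequality $D_{N-1}(x)>0$ reads
\begin{equation}\label{eq:sums}
\sum_{n\geq1}\frac{\lambda_n(\mu)}{(x+\lambda_n(\mu))^{N}}>\sum_{n\geq1}\frac{\lambda_n(\nu)}{(x+\lambda_n(\nu))^{N}}.
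\end{equation}
We take $x=N/t$ and multiply by $x^N$, which gives
\[\sum_{n\geq1}\lambda_n(\mu)\left(1+\frac{t\lambda_n(\mu)}{N}\right)^{-N}>\sum_{n\geq1}\lambda_n(\nu)\left(1+\frac{t\lambda_n(\nu)}{N}\right)^{-N}.\]
As $N\to\infty$, each term $\lambda(1+t\lambda/N)^{-N}$ tends to $\lambda e^{-t\lambda}$. It is also at most $4/(t^2\lambda)$, because $(1+u/N)^N\geq\binom N2u^2/N^2\geq u^2/4$ for $u\geq0$. These bounds are summable over $n$ for both orders, so dominated convergence gives $Q_\mu(t)\geq Q_\nu(t)$.
\end{proof}

The conjecture follows from the same lemma, together with the standard criterion \cite[Section XIII.7, Theorem 1]{Feller}: a function $e^{-\Phi}$ is the Laplace transform of an infinitely divisible law on $[0,\infty)$ if and only if $\Phi(0^+)=0$ and $\Phi'$ is completely monotonic on $(0,\infty)$.

\begin{proof}[\bf Proof of Corollary \ref{cor}]
For $x>0$, the derivative of $\log\left(I_\nu(r\sqrt{x})/I_\mu(r\sqrt{x})\right)$ with respect to $r$ is $D(r^2x)/r$. Since $D(0)=\nu-\mu$, it follows that
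\[\Phi(x):=-\log G(x;\mu,\nu)=\int_a^b\left(D(0)-D(r^2x)\right)\frac{{\rm d}r}{r}.\]
Thus $\Phi(0^+)=0$, and $(-1)^{m-1}\Phi^{(m)}(x)=\int_a^b r^{2m-1}D_m(r^2x)\,{\rm d}r>0$ for all $m\geq1$ by Lemma \ref{lem}.
\end{proof}

\section{\bf Some further remarks}

The proofs above do not depend on the following remarks.

\medskip

{\bf A.} The individual tools are known. Repeated differentiation of \eqref{eq:riccati} at $x=0$ gives Kishore's convolution recurrence \cite{Kishore} for the Rayleigh sums $\sum_n j_{\nu,n}^{-2m}$. The derivation of such recurrences from Riccati equations is developed by Gupta and Muldoon \cite{GM}. For $x=0$, inequality \eqref{eq:sums} is the familiar decrease of the Rayleigh sums with the order, and our induction carries it to every $x>0$. The sign pattern \eqref{eq:signs} is classical; for a recent use see \cite[Section 3]{Salazar}. Sign arguments of the first-zero type are standard for Riccati equations of Bessel ratios, see for instance \cite{Segura}. Hartman \cite{Hartman} obtained completely monotonic functions and infinitely divisible laws from differential equations depending on a parameter. The choice $x=N/t$ comes from Post's inversion formula \cite{Post}, which for our series reduces to the limit that defines the exponential function.

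\medskip

{\bf B.} The function $r_\nu$ of \cite{BP} is $\partial w_\nu/\partial\nu$, so Lemma \ref{lem} is a two-order form of the complete monotonicity proved there. Solving \eqref{eq:linear} with the integrating factor $I_\mu(\sqrt{x})I_\nu(\sqrt{x})$ gives
\[D(x)=(\nu^2-\mu^2)\int_0^1\frac{I_\mu(r\sqrt{x})I_\nu(r\sqrt{x})}{I_\mu(\sqrt{x})I_\nu(\sqrt{x})}\frac{{\rm d}r}{r}.\]
This is a classical integral of Lommel's type \cite[\S5.11]{Watson}. Dividing by $\nu-\mu$ and letting $\mu\to\nu$ recovers the representation of $r_\nu$ in \cite{BP}. The induction in Lemma \ref{lem} makes it unnecessary to solve the equation.

\medskip

{\bf C.} The two classical facts in Section 2 hold for all orders greater than $-1$. Beyond these facts, the orders enter only through $\mu+\nu>0$ and $\nu^2-\mu^2>0$. Hence Theorem \ref{thm} and Corollary \ref{cor} remain true, with the same proofs, for $\mu>-1$ and $\nu>|\mu|$.

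On the other hand, if $-1<\mu<\nu$ and $\mu+\nu<0$, then $Q_\mu(t)<Q_\nu(t)$ for some $t>0$. Otherwise \eqref{eq:signs} would give
\[-D'(x)=2\int_0^\infty te^{-xt}\left(Q_\mu(t)-Q_\nu(t)\right){\rm d}t\geq0,\qquad x>0.\]
But the expansions \cite[eqs. 10.40.1, 10.40.3]{nist} show that $D(x)\sim(\nu^2-\mu^2)/(2\sqrt{x})$ as $x\to\infty$. So $D$ tends to zero through negative values, and it cannot be decreasing. In particular, the half-line $[0,\infty)$ in Theorem \ref{thm} cannot be extended to the left.

\end{document}
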